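\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Computing the Escape Time of a Parametric Linear Dynamical System over an Arbitrary Semialgebraic Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

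\begin{document}
\maketitle

\begin{abstract}
We consider discrete-time linear dynamical systems whose matrix ranges over a semialgebraic family, together with a semialgebraic guard that may depend on the matrix. We prove that it is decidable whether all orbits of all members of the family leave the guard within a common number of steps, and that the least such number is computable. Nothing is assumed about compactness, convexity, the eigenvalues, or the number of parameters. The proof shows that a finite escape time is bounded by a tower of exponentials whose height depends only on the number of non-real eigenvalues. For a single rational matrix the bound is doubly exponential, as was known for compact guards, and finiteness can be decided in polynomial space. For families the problem is coNEXP-hard, and it becomes undecidable if the orbits are only required to leave eventually.
\end{abstract}

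\section{Introduction}

A set $K$ is an \emph{escape set} of a dynamical system if it contains no complete forward orbit. Its \emph{escape time} is the largest number of consecutive steps that an orbit can spend in it. In the language of verification, being an escape set is a liveness property, and having finite escape time is the corresponding bounded liveness property. The two differ: every orbit of $x\mapsto 2x$ leaves the interval $(0,1)$, but it may take arbitrarily long to do so. Only the second property supplies a deadline, or allows a loop with guard $K$ to be replaced by a finite unrolling.

This paper is about the escape time of linear dynamical systems $x\mapsto Ax$. The case of a rational matrix $A$ and a \emph{compact} semialgebraic set $K$, where the two properties coincide, is well understood. Neumann, Ouaknine and Worrell~\cite{NOW20} proved that they are decidable. D'Costa, Lefaucheux, Neumann, Ouaknine and Worrell determined the complexity of the problem~\cite{DLNOW21}, and then showed that a finite escape time is at most doubly exponential in the dimension~\cite{DLNOW22}.

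Both hypotheses are restrictive. A guard with a strict inequality or an unbounded variable is usually not compact. Moreover, the matrix is often not known exactly: its entries may be inputs of a program, or physical quantities known up to a tolerance. One then wants a deadline that is valid for a whole family of matrices. The bound of~\cite{DLNOW22} grows with the bitsize of $A$, so it says nothing about an infinite family.

Results beyond the compact case have mostly concerned polyhedral guards. For these, termination is decidable~\cite{Tiw04,Bra06}, and Neumann and Tembo~\cite{NT26} decide the robust instances with real data. Frohn, Giesl, Giesl and Lommen~\cite{FGGL26} decide finiteness of the escape time for a polyhedral guard and a single matrix with real eigenvalues. For polynomial guards, Xia and Zhang~\cite{XZ10} conjectured that termination over the reals is undecidable. Parametric matrices were studied by Baier et al., who decide point-to-point reachability with one parameter~\cite{Bai21}, and treat prefix-independent properties of parametric Markov chains up to a null set of parameters~\cite{Bai22}. The recent solutions of the Skolem Problem~\cite{JH26,Bac26} concern a single orbit and are not used here.

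We remove both hypotheses. A \emph{parametric system} is a semialgebraic set
\[
  S\subseteq\R^{n_0}\times\R^{n\times n}\times\R^n .
\]
Its points $(p,A,x)$ consist of a vector of parameters, a matrix and a state, so $S$ describes the family of matrices and the guard at once. We put $N=n_0+n^2+n$. A \emph{run of length $T$} is a point $(p,A,x)$ such that $(p,A,A^tx)\in S$ for $0\le t<T$; we allow $T=\infty$. The \emph{escape time} of $S$ is the supremum of the lengths of its runs. The setting of~\cite{DLNOW22} is the case $S=\{A\}\times K$ with $K$ compact. As in that paper, a subset of $\R^v$ has \emph{complexity at most $(v,d,\tau)$} if it is a Boolean combination of sign conditions on integer polynomials of degree at most $d$ whose coefficients have at most $\tau$ bits. We always assume $d,\tau\ge2$. Write $\exp_0(X)=X$ and $\exp_{j+1}(X)=2^{\exp_j(X)}$.

\begin{theorem}\label{thm:main}
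There is a computable integer function
\[
\operatorname{Escape}(N,d,\tau,r)\in\exp_{r+1}\bigl((d\tau)^{N^{O(1)}}\bigr)
\]
for which the following holds. Let $S$ be a parametric system of complexity at most $(N,d,\tau)$, each of whose matrices has at most $r$ conjugate pairs of non-real eigenvalues. Then the escape time of $S$ is either infinite or at most $\operatorname{Escape}(N,d,\tau,r)$.
\end{theorem}

One can always take $r=\lfloor n/2\rfloor$. For each finite $T$, the existence of a run of length $T$ is a sentence in the existential theory of the reals. Testing all $T\le\operatorname{Escape}(N,d,\tau,r)+1$ gives the following.

\begin{corollary}\label{cor:computable}
The escape time of a parametric system, as an element of $\N\cup\{\infty\}$, is computable.
\end{corollary}

For families with real spectrum, the bound of Theorem~\ref{thm:main} is doubly exponential in the dimension. The same is true for a single rational matrix with arbitrary spectrum. Thus the main theorem of~\cite{DLNOW22} holds for every semialgebraic set whose escape time is finite. The examples in~\cite{DLNOW22} show that two exponentials are necessary. In statements about computational complexity, polynomials are given in dense form.

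\begin{theorem}\label{thm:fixed}
Let $A\in\Q^{n\times n}$ have entries of at most $\tau$ bits, and let $K\subseteq\R^n$ be any semialgebraic set of complexity at most $(n,d,\tau)$. The escape time of $\{A\}\times K$ is either infinite or at most $2^{(d\tau)^{(2n)^{O(1)}}}$. Which alternative holds can be decided in polynomial space.
\end{theorem}

Parameters make the problem provably intractable. Moreover, the requirement of a common deadline cannot be dropped from Corollary~\ref{cor:computable}.

\begin{theorem}\label{thm:hard}
For parametric systems $S$ all of whose matrices are orthogonal:
\begin{enumerate}
\item[(a)] deciding whether the escape time is finite is $\mathrm{coNEXP}$-hard, even for compact $S$;
\item[(b)] it is undecidable whether there is an infinite run, even for bounded $S$.
\end{enumerate}
\end{theorem}

We do not prove that the tower in Theorem~\ref{thm:main} is necessary. Proposition~\ref{prop:roots} shows, however, that a bound of the shape in Theorem~\ref{thm:fixed} for families would be a major advance on an old problem about small sums of roots of unity.

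\medskip\noindent\textbf{Proof Overview.}
Two small examples show what has to be overcome. First, take $x\mapsto ax$ with guard $b<x<1$, where $(a,b)$ ranges over a semialgebraic subset of $(1,\infty)\times(0,1)$. The length of the longest run is about $\log(1/b)/\log a$, which is not a semialgebraic function of the parameters. Second, take a rotation of the circle by an unknown angle, with the complement of a short arc as guard. There is an infinite run only if the angle is a rational multiple of $\pi$ with small denominator. Such resonances have measure zero, and their equations have much larger degree than the input.

Our proof is a pumping argument: from one very long run we construct arbitrarily long runs, in general with other matrices and other parameters. Consider the arguments of the eigenvalues in the given run. A pigeonhole argument over $r+2$ widely separated scales finds a scale at which every integer relation among them either holds almost exactly or clearly fails. A power of the matrix then factors as $gH$, where $g$ is a rotation whose powers quickly fill a torus $G$, and the eigenvalues of $H$ are almost positive reals.

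We evaluate each polynomial of the guard on the whole moving torus $GH^ty$, where $y$ is the initial state. This gives a linear recurrence sequence whose terms are functions on $G$. We show that on some window of time all these functions are constant up to scaling and a small error. We call this \emph{steadiness}. On such a window the run samples $G$ densely, so the guard holds on almost the entire torus.

Steadiness for $L$ steps is not a semialgebraic condition in $L$. We show that it is essentially equivalent to finitely many inequalities of the form $\delta\le\varepsilon\kappa^{-L}$, where $\delta$ and $\kappa$ are semialgebraic. Each of these is replaced by a pair $\kappa\le a_i$, $\delta\le1/b_i$, and $n+1$ pairs of thresholds $(a_i,b_i)$ suffice. The attainable thresholds form a semialgebraic set of controlled complexity. If this set contains one rapidly increasing tuple, then it contains all of them. Faster growth gives longer steady windows, and a random point of the torus then starts a long run.

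\medskip\noindent\textbf{Main Contributions.}
The proof in~\cite{DLNOW22} measures the radius of $K$ and the distance by which an orbit closure protrudes from $K$. Without compactness the first may be infinite and the second zero. Nor can one search for a trapped orbit, as in~\cite{NOW20}, since the escape time may be infinite although every orbit leaves. Our main contribution is a finite certificate for infinite escape time that covers this situation (Section~\ref{sec:pump}). It rests on estimates for linear recurrences that are uniform over unbounded and colliding characteristic roots (Section~\ref{sec:steady}). Theorem~\ref{thm:main} uses no transcendence theory.

Several ingredients have precedents. Replacing an orbit by a moving torus is the idea behind the invariants of Almagor, Chistikov, Ouaknine and Worrell~\cite{ACOW18}. The descent through subtori is in the spirit of Lawrence's finiteness theorem~\cite{Law91} and of the abelian case of the Green--Tao factorisation theorem~\cite{GT12}. Bukh and Matou\v{s}ek~\cite{BM14} used rapidly increasing tuples to decide Ramsey-type statements about semialgebraic predicates. For Theorem~\ref{thm:fixed} we combine Kronecker's theorem with the bounds of Masser and Baker--W\"ustholz, as in~\cite{DLNOW22}.

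\section{Mathematical Tools}

For vectors, $|\cdot|$ is the maximum norm. We write $\T$ for the complex unit circle, and $z^k=z_1^{k_1}\cdots z_n^{k_n}$ for $z\in\T^n$ and $k\in\Z^n$. Products and integer powers of points of $\T^n$ are taken coordinatewise.

We need quantifier elimination in the following form. The bounds do not depend on the number of polynomials or on the Boolean structure of the formula.

\begin{theorem}[{\cite[Theorem 14.16]{BPR06}}]\label{thm:qe}
Consider a prenex formula with at most two quantifier blocks and $v\ge2$ variables in total, whose quantifier-free part has complexity at most $(v,d,\tau)$. It is equivalent over $\R$ to a quantifier-free formula whose polynomials have degree at most $d^{v^{O(1)}}$ and bitsize at most $\tau d^{v^{O(1)}}$.
\end{theorem}

The next statement is a coarse form of Masser's bound on multiplicative relations~\cite{Mas88} and of the Baker--W\"ustholz theorem~\cite{BW93}. It is used only for Theorem~\ref{thm:fixed}.

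\begin{theorem}\label{thm:baker}
There is an integer function $C(n,\sigma)\in\sigma^{(2n)^{O(1)}}$ such that the following holds for $\sigma\ge2$. Suppose that each coordinate of $\omega\in\T^n$ is a root of a non-zero integer polynomial of degree and bitsize at most $\sigma$. Then the group $\{k\in\Z^n:\omega^k=1\}$ is generated by vectors of norm at most $C(n,\sigma)$, and every $k$ outside it satisfies $|\omega^k-1|\ge(1+|k|)^{-C(n,\sigma)}$.
\end{theorem}

Call $c\in\R^v$ \emph{$Q$-sparse} if $c_1\ge2^Q$ and $c_{i+1}\ge c_i^Q$ for all $i<v$.

\begin{lemma}\label{lem:sparse}
If $Q>v+2d+\tau$, then a set of complexity at most $(v,d,\tau)$ contains either all $Q$-sparse tuples or none.
\end{lemma}
\begin{proof}
Order monomials lexicographically, comparing the last variable first, and put $c_0=2$. At a $Q$-sparse tuple, the ratio of a larger to a smaller monomial of degree at most $d$ is at least $c_i/c_{i-1}^d\ge2^{Q-d}$, where $i$ is the last index at which they differ. A polynomial of degree at most $d$ has at most $2^{v+d}$ terms. Hence each defining polynomial has the sign of its leading coefficient at every $Q$-sparse tuple.
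\end{proof}

Let $E$ be the shift operator, $(Eu)(t)=u(t+1)$. A sequence $u$ in a complex vector space \emph{has roots} $\mu_1,\dots,\mu_D$ if $(E-\mu_1)\cdots(E-\mu_D)u=0$. Repetitions are allowed and the list need not be minimal. If the roots are non-zero, $u$ extends to a solution on all of $\Z$. Put $u_j=(E-\mu_1)\cdots(E-\mu_j)u$. Newton's interpolation formula for $X^t$ at the nodes $\mu_j$ gives
\begin{equation}\label{eq:newton}
  u(t)=\sum_{j=0}^{D-1}h_{t-j}(\mu_1,\dots,\mu_{j+1})\,u_j(0)\qquad(t\ge0).
\end{equation}
Here $h_{t-j}$ is the sum of all $\binom tj$ monomials of degree $t-j$ in its $j+1$ arguments, and is zero if $t<j$.

\section{Preliminaries}\label{sec:prelim}

From now until the end of Section~\ref{sec:pump} we fix a parametric system $S$ of complexity at most $(N,d,\tau)$. Let $\cP$ be the set of its defining polynomials. Membership in $S$ depends only on their signs, and $|\cP|\le2^{(\tau+1)(d+1)^N}$. Put
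\[
  D=\binom{2n+d}{d}\le(d+1)^{2n},\qquad \Delta=50D^2 .
\]

\subsection{Passing to Jordan coordinates}

If $A$ is real and $AB=BJ$ with $B,J\in\C^{n\times n}$, then $A^t\Re(By)=\Re(BJ^ty)$ for all $y\in\C^n$. A \emph{Jordan run of length $T$} is a tuple $(p,A,B,J,y)$ such that $J$ is an invertible matrix in Jordan normal form, $AB=BJ$, and $(p,A,\Re(By))$ is a run of length $T$. The matrix $B$ may be singular. The \emph{phase vector} of the Jordan run is the point $\omega\in\T^n$ with $\omega_i=J_{ii}/|J_{ii}|$.

\begin{lemma}\label{lem:jordan}
If $(p,A,x)$ is a run of length $T+n$, then there is a Jordan run $(p,A,B,J,y)$ of length $T$ in which every eigenvalue of $J$ is $1$ or an eigenvalue of $A$.
\end{lemma}
\begin{proof}
The restriction of $A$ to $A^n\C^n$ is invertible. Take a Jordan basis of this restriction as the first columns of $B$, and its Jordan form as the upper left block of $J$. Pad $B$ with zero columns and $J$ with an identity block. Choose $y$ with $By=A^nx$.
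\end{proof}

\subsection{Functions on a subtorus}

A subspace $V\subseteq\Q^n$ determines the connected compact group
\[
  G_V=\{z\in\T^n: z^k=1\text{ for all }k\in V\cap\Z^n\}.
\]
The character $z\mapsto z^k$ is trivial on $G_V$ exactly when $k\in V$. We identify points of $\T^n$ with diagonal matrices. A matrix $J$ then commutes with $G_V$ if and only if $e_i-e_j\in V$ whenever $J_{ij}\ne0$, where $e_1,\dots,e_n$ is the standard basis.

We say that $V$ has \emph{size at most $M$} if it is spanned by integer vectors of norm at most $M$. In that case $V\cap\Z^n$ is generated by a basis of such vectors together with the integer points of its fundamental parallelepiped. So the equations with $|k|\le nM$ already define $G_V$.

Let $\cF_V$ be the space of restrictions to $G_V$ of complex polynomials of degree at most $d$ in $z$ and $\bar z$. We give it the $L^2$-norm for the Haar probability measure. It has an orthonormal basis of at most $D$ characters. To compute $\norm F^2$, one adds the coefficients of monomials that define the same character, and then adds the squared moduli of these sums. For $F\in\cF_V$ and $z,z'\in G_V$ we have
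\begin{equation}\label{eq:trig}
  |F(z)|\le D\norm F,\qquad |F(z)-F(z')|\le dD\,|z-z'|\,\norm F .
\end{equation}

\begin{lemma}\label{lem:sublevel}
Fix $V$. As $\varepsilon\to0$, the measure of $\{z\in G_V:|F(z)|<\varepsilon\norm F\}$ tends to zero uniformly in $F\in\cF_V$.
\end{lemma}
\begin{proof}
Otherwise, compactness of the unit sphere of $\cF_V$ and~\eqref{eq:trig} give an $F$ of norm one whose zero set has positive measure. This is impossible, because $F$ is real-analytic and $G_V$ is connected.
\end{proof}

\section{Kronecker's theorem for arbitrary phases}

The phase vector of a run can be any point of $\T^n$, so it may satisfy multiplicative relations approximately without satisfying them exactly. The first lemma corrects this by a small perturbation.

\begin{lemma}\label{lem:perturb}
Let $\omega\in\T^n$ and $M\ge1$. Suppose that $V$ is spanned by integer vectors $k$ with $|k|\le M$ and $|\omega^k-1|\le\gamma$. Then there are an integer $1\le m\le n!M^n$, a point $g\in G_V$ and $\varphi\in\R^n$ such that
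\[
  \omega^m=g\,e^{\ii\varphi},\qquad|\varphi|\le2(n!M^n)^2\gamma .
\]
\end{lemma}
\begin{proof}
If $V=0$, take $m=1$ and $g=\omega$. Otherwise choose a basis $k_1,\dots,k_s$ of $V$ among the given vectors, and let $m$ be the absolute value of a non-zero $s\times s$ minor of their matrix. By Cramer's rule, $mk\in\sum_j\Z k_j$ for every $k\in V\cap\Z^n$. Since $|\arg\omega^{k_j}|\le2\gamma$, Cramer's rule also gives $\psi\in\R^n$ with $k_j\cdot\psi=\arg\omega^{k_j}$ for all $j$ and $|\psi|\le2n!M^n\gamma$. Take $g=(\omega e^{-\ii\psi})^m$ and $\varphi=m\psi$.
\end{proof}

The second lemma is a quantitative form of the kernel proof of Kronecker's theorem~\cite{BJ32}. We use the same kernel as~\cite[Lemma 2.1]{HJ26}.

\begin{lemma}\label{lem:kronecker}
Let $X\ge24n$ be an integer, $0<\gamma\le1$ and $g\in G_V$. Suppose that $|g^k-1|\ge\gamma$ for all $k\in\Z^n\setminus V$ with $|k|\le X^4$. Then for every $z\in G_V$ there is an integer $0\le t\le X^{6n}/\gamma$ with $|g^t-z|\le1/X$.
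\end{lemma}
\begin{proof}
For $v\in\T^n$ put
\[
  \Phi(v)=\prod_{i=1}^n\Bigl(\frac{2+v_i+v_i^{-1}}4\Bigr)^{X^4}
  =\prod_{i=1}^n\Bigl(1-\frac{|v_i-1|^2}4\Bigr)^{X^4}=\sum_{|k|\le X^4}c_kv^k .
\]
The $c_k$ are non-negative with sum one, and $c_0\ge(2X^4+1)^{-n}\ge X^{-5n}$. Let $T=\lceil4X^{5n}/\gamma\rceil$. The average of $(g^tz^{-1})^k$ over $0\le t<T$ equals $1$ if $k\in V$. For the other $k$ in the sum it has modulus at most $2/(T\gamma)$. Hence $\Phi(g^tz^{-1})\ge X^{-5n}/2$ for some $t<T$. On the other hand, $|g^t-z|>1/X$ would give $\Phi(g^tz^{-1})\le e^{-X^2/4}\le e^{-6nX}<X^{-5n}/2$.
\end{proof}

\section{Steady sequences}\label{sec:steady}

We now study what is left of the dynamics once the rotation has been removed. In this section all sequences take values in a complex Hilbert space. A sequence $u$ is \emph{$Y$-steady at $t_0$ with rate $\rho>0$} if
\[
  \norm{\rho^{-t}u(t_0+t)-u(t_0)}\le\norm{u(t_0)}/Y\qquad\text{for }0\le t\le Y .
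\]
Steady windows occur within a time that depends neither on the initial values nor on the sizes and spacing of the roots.

\begin{lemma}\label{lem:window}
Let $Y\ge100D^2$ be an integer, and let $\mu_1,\dots,\mu_D$ be non-zero complex numbers with $|\arg\mu_j|\le Y^{-24D^2}$. Given at most $Y$ sequences with roots $\mu_1,\dots,\mu_D$, there is $t_0\in\N$ with $t_0+Y<Y^{24D^2}$ such that each of them is $Y$-steady at $t_0$ with some rate in $\{|\mu_1|,\dots,|\mu_D|\}$.
\end{lemma}
\begin{proof}
The proof is in Appendix~\ref{app:window}. We group the roots into clusters at a suitable scale, approximate the contribution of each cluster by an exponential times a polynomial, and choose $t_0$ away from the zeros of these polynomials and from the times at which the dominant cluster changes.
\end{proof}

Next we express steadiness through the first $D+1$ terms. Let $u$ have roots numbered so that $0<|\mu_1|\le\dots\le|\mu_D|$, and let $\rho>0$. For $0\le j<D$ define the \emph{growth factor} $\kappa_j$ and the \emph{defect} $\delta_j$ of $(u,\rho)$ by
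\[
  \kappa_j=\max\{1,|\mu_{j+1}|/\rho\},\qquad
  \delta_j=\rho^{-j-1}\norm{\bigl((E-\rho)(E-\mu_1)\cdots(E-\mu_j)u\bigr)(0)} .
\]

\begin{lemma}\label{lem:defect}
In this situation the following hold.
\begin{enumerate}
\item[(a)] For all $t\in\N$ we have $\norm{\rho^{-t}u(t)-u(0)}\le2^t\max_j\kappa_j^t\delta_j$.
\item[(b)] If $u$ is $Y$-steady at $0$ with rate $\rho$, and $L,Y\in\N$ satisfy $L+2D<Y$, then for every $j$
\[
  \delta_j\le2^{L+2D+1}\,\kappa_j^{-L}\,\norm{u(0)}/Y .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $w(t)=\rho^{-t-1}u(t+1)-\rho^{-t}u(t)$ has roots $\nu_i=\mu_i/\rho$. Put $w_j=(E-\nu_1)\cdots(E-\nu_j)w$, so that $\delta_j=\norm{w_j(0)}$. By~\eqref{eq:newton},
\[
  \norm{w(t)}\le\sum_j\binom tj\kappa_j^t\delta_j\le2^t\max_j\kappa_j^t\delta_j .
\]
Summing this over the times before $t$ proves (a).

For (b), fix $j$ and write $\kappa=\kappa_j$ and $\eta=2\norm{u(0)}/Y$. Steadiness gives $\norm{w(t)}\le\eta$ for $0\le t\le L+2D$. Since $|\nu_1|,\dots,|\nu_j|\le\kappa$, it follows that
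\[
  \norm{w_j(t)}\le(2\kappa)^j\eta\qquad(0\le t\le L+D).
\]
This suffices if $\kappa=1$. If $\kappa>1$, we run time backwards. The sequence $v(t)=w_j(L+D-t)$ has the $D-j$ roots $1/\nu_{j+1},\dots,1/\nu_D$, all of modulus at most $1/\kappa$. The coefficients in its expansion~\eqref{eq:newton} satisfy $\norm{v_i(0)}\le2^i(2\kappa)^j\eta$. Therefore
\[
  \delta_j=\norm{v(L+D)}\le\sum_{i<D-j}\binom{L+D}{i}\kappa^{i-L-D}\,2^i(2\kappa)^j\eta\le2^{L+2D}\kappa^{-L}\eta .\qedhere
\]
\end{proof}

There may be exponentially many growth factors. In our application they are Laurent monomials in $n$ positive numbers, and so they occupy few scales.

\begin{lemma}\label{lem:scales}
Let $\theta\in\R^n$, let $\Xi=\{e^{k\cdot\theta}:k\in\Z^n,\ |k|\le d\}$, and let $Q\ge(n+1)!\,d^n$. There is a $Q$-sparse tuple $(a_0,b_0,\dots,a_n,b_n)$ with $a_0=2^Q$ such that every $\kappa\in\Xi$ with $\kappa\ge1$ satisfies, for some $i$,
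\[
  \kappa\le a_i\qquad\text{and}\qquad b_i\le2^{Q^2}\kappa^{Q^3}.
\]
\end{lemma}
\begin{proof}
Put $a_0=2^Q$, and $b_i=a_i^Q$ for all $i$. For $i\ge1$, if $\Xi$ has an element larger than $a_{i-1}$, let $\xi_i$ be the least one and put $a_i=\xi_i^{Q^2}$. Otherwise put $a_i=b_{i-1}^Q$. The resulting tuple is $Q$-sparse. If $\kappa\le a_0$, take $i=0$. If $a_{i-1}<\kappa\le a_i$, then $b_i=\xi_i^{Q^3}\le\kappa^{Q^3}$.

It remains to exclude $\kappa>a_n$. In that case $\xi_1,\dots,\xi_{n+1}$ are all defined, $\log\xi_1>0$, and $\log\xi_{i+1}>Q^2\log\xi_i$. Their $n+1$ exponent vectors satisfy a non-trivial integer relation with coefficients of modulus at most $n!\,d^n$. The numbers $\log\xi_i$ satisfy the same relation. But its last non-zero term is larger in modulus than all the others together, a contradiction.
\end{proof}

\section{Pumping a long run}\label{sec:pump}

Fix a subspace $V\subseteq\Q^n$ and an integer $m\ge1$. A \emph{frame} is a tuple $(p,A,B,J,g,y)$ with $p$ and $A$ real, $B,J\in\C^{n\times n}$, $g\in G_V$ and $y\in\C^n$, such that $AB=BJ$ and $J$ is invertible, upper triangular and commutes with $G_V$. Given a frame, put $H=g^{-1}J^m$. For $P\in\cP$ and $0\le l<m$ define a sequence $u_{P,l}$ of real-valued functions in $\cF_V$ by
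\[
  u_{P,l}(t)(z)=P\bigl(p,A,\Re(BJ^lzH^ty)\bigr)\qquad(z\in G_V).
\]
Since $g$, $z$ and $J$ commute, these functions describe actual orbits:
\begin{equation}\label{eq:orbit}
  u_{P,l}(t)(g^tz)=P\bigl(p,A,A^{mt+l}\Re(Bzy)\bigr).
\end{equation}
The substitution $y\mapsto Hy$ acts triangularly on the polynomials of degree at most $d$ in $y$ and $\bar y$. Its eigenvalues $\mu_1,\dots,\mu_D$ are the monomials of degree at most $d$ in the $H_{ii}$ and their conjugates. By the Cayley--Hamilton theorem, every $u_{P,l}$ has roots $\mu_1,\dots,\mu_D$.

\begin{definition}
Let $c=(a_0,b_0,\dots,a_n,b_n)$ have positive entries. A frame is a \emph{$(V,m)$-witness for $c$} if, for some numbering of the $\mu_j$ by non-decreasing modulus, the following hold for every $l<m$.
\begin{enumerate}
\item[(W1)] For each $P\in\cP$ there is $\rho\in\{|\mu_1|,\dots,|\mu_D|\}$ such that the growth factors and defects of $(u_{P,l},\rho)$ have this property: for each $j<D$ there is $i\le n$ with
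\[
  \kappa_j\le a_i\qquad\text{and}\qquad\delta_j\le\norm{u_{P,l}(0)}/b_i .
\]
\item[(W2)] If $z\in G_V$ satisfies $|u_{P,l}(0)(z)|\ge\norm{u_{P,l}(0)}/a_0$ for all $P\in\cP$, then $(p,A,\Re(BJ^lzy))\in S$.
\end{enumerate}
\end{definition}

We call a point $z$ satisfying the hypothesis of (W2) \emph{$l$-clear}. A polynomial that vanishes on the whole torus imposes no condition on clear points. This is how equality constraints in the guard are accommodated.

\begin{lemma}\label{lem:all-or-none}
There is an absolute integer constant $c_0$ such that the following holds with
\[
  Q=Q(M)=(d\tau M)^{N^{c_0}},\qquad M\ge2\text{ an integer}.
\]
If $V$ has size at most $M$ and $m\le n!M^n$, then either every $Q$-sparse tuple has a $(V,m)$-witness, or none has. Moreover,
\begin{equation}\label{eq:Qlarge}
  Q\ge100\,dD^2\,(n+1)!\,(dM)^n\qquad\text{and}\qquad2^Q\ge m|\cP| .
\end{equation}
\end{lemma}
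\begin{proof}
We describe the set of tuples $c$ that have a witness by an $\exists\forall$-formula. The existential variables are the real and imaginary parts of the entries of the frame, and $n$ further variables constrained to equal $|H_{11}|,\dots,|H_{nn}|$. The universal variables are the real and imaginary parts of $z$. Together with $c$, this makes $O(N)$ variables. The numbering of the roots and the choices of $l$, $P$, $\rho$, $j$ and $i$ range over finite sets. They are expressed by conjunctions and disjunctions, and need no variables.

Membership in $G_V$ is given by equations of degree at most $n^2M$. Since $g^{-1}=\bar g$, the entries of $H$ are polynomials in the variables. So are the $\mu_j$, the $|\mu_j|$, and the coefficients of $u_{P,l}(t)$ for $t\le D$. After squaring and clearing denominators, the description of the norm in Section~\ref{sec:prelim} turns each inequality in (W1) and (W2) into a condition on integer polynomials. Their degrees and bitsizes are polynomial in $N,d,\tau,D,m$ and $M$, and hence at most $(d\tau M)^{N^{O(1)}}$.

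By Theorem~\ref{thm:qe}, the set has a quantifier-free description whose degree and bitsize are also at most $(d\tau M)^{N^{O(1)}}$. For large enough $c_0$, Lemma~\ref{lem:sparse} applies and~\eqref{eq:Qlarge} holds.
\end{proof}

\begin{lemma}\label{lem:sound}
If for some $V$, $m$ and $Q$ every $Q$-sparse tuple has a $(V,m)$-witness, then the escape time of $S$ is infinite.
\end{lemma}
\begin{proof}
Fix $L\ge1$. Let $Q'>\max\{Q,L+1\}$ be large, and take a witness for a $Q'$-sparse tuple. Then $a_0\ge2^{Q'}$. By Lemma~\ref{lem:sublevel}, for large $Q'$ the points that are not $l$-clear have measure less than $1/(mL)$, for each $l$ and whichever witness was chosen. Haar measure is invariant under $g$. So there is $z\in G_V$ such that $g^tz$ is $l$-clear for all $t<L$ and $l<m$.

Let $u=u_{P,l}$, let $\rho$ be given by (W1), and let $t<L$. By Lemma~\ref{lem:defect}(a) and~\eqref{eq:trig},
\[
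  \bigl|\rho^{-t}u(t)(g^tz)-u(0)(g^tz)\bigr|\le D\,2^L\max_i\frac{a_i^L}{b_i}\,\norm{u(0)}\le D\,2^La_0^{L-Q'}\norm{u(0)}\le\frac{\norm{u(0)}}{2a_0}
\]
when $Q'$ is large. As $g^tz$ is $l$-clear, $u(t)(g^tz)$ and $u(0)(g^tz)$ have the same sign. This includes the case $u(0)=0$, in which both vanish.

By (W2), the signs of the numbers $u_{P,l}(0)(g^tz)$, for $P\in\cP$, are those of a point of $S$. By~\eqref{eq:orbit}, it follows that $(p,A,A^{mt+l}\Re(Bzy))\in S$. So $(p,A,\Re(Bzy))$ is a run of length $mL$.
\end{proof}

Conversely, a long run yields a witness, provided there is a wide gap between the relations that its phase vector nearly satisfies and the others.

\begin{proposition}\label{prop:pump}
Let $M\ge2$ and $R\ge2^{Q^4}$ be integers, where $Q=Q(M)$. Suppose that $S$ has a Jordan run of length $R^\Delta$ with phase vector $\omega$, and that $V\subseteq\Q^n$ is a subspace such that
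\begin{enumerate}
\item[(i)] $V$ is spanned by integer vectors $k$ with $|k|\le M$ and $|\omega^k-1|\le R^{-\Delta}$;
\item[(ii)] $|\omega^k-1|\ge1/R$ for all $k\in\Z^n\setminus V$ with $|k|\le2^{Q^2}$.
\end{enumerate}
Then for some $m\le n!M^n$ every $Q$-sparse tuple has a $(V,m)$-witness. In particular, the escape time of $S$ is infinite.
\end{proposition}
\begin{proof}
Let $(p,A,B,J,y)$ be the Jordan run and put $Y=R^2$. We use~\eqref{eq:Qlarge} and $R\ge2^{Q^4}$ without further comment.

\emph{Separating the rotation.} Lemma~\ref{lem:perturb} gives $m\le n!M^n\le Q$ and $g\in G_V$ with $\omega^m=ge^{\ii\varphi}$ and $|\varphi|\le2Q^2R^{-\Delta}$. If $J_{ij}\neq0$ then $\omega_i=\omega_j$, so $e_i-e_j\in V$ by (ii). Thus $(p,A,B,J,g,y)$ is a frame.

If $k\in\Z^n\setminus V$ and $|k|\le2^{8Q}$, then (ii) applies to $mk$, and
\[
  |g^k-1|\ge|\omega^{mk}-1|-n|k||\varphi|\ge1/(2R).
\]
Apply Lemma~\ref{lem:kronecker} with $X=2^{2Q}$. Since $2^{12nQ}\cdot2R\le Y$, we find that
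\begin{equation}\label{eq:dense}
  \text{every point of $G_V$ is within $2^{-2Q}$ of some $g^t$ with $0\le t\le Y$.}
\end{equation}

\emph{Finding a steady window.} We have $\arg H_{ii}=\varphi_i$. Hence $|\arg\mu_j|\le2dQ^2R^{-50D^2}\le Y^{-24D^2}$. There are $m|\cP|\le Y$ sequences $u_{P,l}$. By Lemma~\ref{lem:window}, they are all $Y$-steady at some $t_0$ with $t_0+Y<Y^{24D^2}$, with rates among the $|\mu_j|$.

Let $c$ be the tuple that Lemma~\ref{lem:scales} provides for $\theta=(\log|H_{ii}|)_i$. We claim that the frame $(p,A,B,J,g,H^{t_0}y)$ is a witness for $c$. Its sequences are $t\mapsto u_{P,l}(t_0+t)$.

\emph{Condition (W1).} Fix $u=u_{P,l}$ and let $\rho$ be its rate. Lemma~\ref{lem:defect}(b) with $L=Q^3$ gives
\[
  \delta_j\le2^{Q^3+2D+1}\kappa_j^{-Q^3}\norm{u(t_0)}/Y\le2^{-Q^2}\kappa_j^{-Q^3}\norm{u(t_0)} .
\]
Each $\kappa_j$ lies in the set $\Xi$ of Lemma~\ref{lem:scales}, which supplies the required index $i$.

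\emph{Condition (W2).} Let $z$ be $l$-clear, that is, $|u_{P,l}(t_0)(z)|\ge2^{-Q}\norm{u_{P,l}(t_0)}$ for all $P$. By~\eqref{eq:dense}, applied to $g^{-t_0}z$, there is $t\le Y$ such that $z'=g^{t_0+t}$ is within $2^{-2Q}$ of $z$. For $u=u_{P,l}$ with rate $\rho$, steadiness and~\eqref{eq:trig} give
\[
  \bigl|\rho^{-t}u(t_0+t)(z')-u(t_0)(z)\bigr|\le\bigl(D/Y+dD\,2^{-2Q}\bigr)\norm{u(t_0)}\le2^{-Q-1}\norm{u(t_0)} .
\]
So $u(t_0)(z)$ and $u(t_0+t)(z')$ have the same sign. By~\eqref{eq:orbit}, the second number is the value of $P$ on the given run at time $m(t_0+t)+l<mY^{24D^2}\le R^\Delta$. At that time the run is in $S$. Hence $(p,A,\Re(BJ^lzH^{t_0}y))\in S$.

This proves the claim. Lemmas~\ref{lem:all-or-none} and~\ref{lem:sound} complete the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:fixed}}\label{sec:proofs}

It remains to find the gap required by Proposition~\ref{prop:pump}. For a family it comes from the pigeonhole principle, and for a single matrix from Theorem~\ref{thm:baker}.

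\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
\[
  M_0=2,\qquad M_{i+1}=2^{Q(M_i)^4}\quad(0\le i\le r),\qquad R_i=M_{r+1}^{\Delta^{r+1-i}}\quad(0\le i\le r+1),
\]
and put $\operatorname{Escape}(N,d,\tau,r)=n+R_0$. Suppose that $S$ has a run of this length. Lemma~\ref{lem:jordan} gives a Jordan run of length $R_0$. Let $\omega$ be its phase vector, and let
\[
  V_i=\operatorname{span}_\Q\{k\in\Z^n:|k|\le M_i,\ |\omega^k-1|\le1/R_i\}.
\]
The $M_i$ increase and the $R_i$ decrease, so $V_0\subseteq\dots\subseteq V_{r+1}$. The space $V_0$ contains $2e_j$ if $J_{jj}$ is real, $e_j-e_{j'}$ if $J_{jj}=J_{j'j'}$, and $e_j+e_{j'}$ if $J_{jj}=\overline{J_{j'j'}}$. Its codimension is therefore at most $r$, and so $V_i=V_{i+1}$ for some $i\le r$.

Apply Proposition~\ref{prop:pump} with $V=V_i$, $M=M_i$ and $R=R_{i+1}$. We have $R\ge M_{i+1}=2^{Q(M)^4}$ and $R^\Delta=R_i\le R_0$. Condition (i) is the definition of $V_i$. Condition (ii) holds because $V=V_{i+1}$ and $2^{Q(M)^2}\le M_{i+1}$. Hence the escape time is infinite.

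To estimate $R_0$, choose $X\le(d\tau)^{N^{O(1)}}$ larger than $Q(2)^4$, $8N^{c_0}$ and $\Delta^{r+1}$; we may assume $r\le n/2$. For $i\ge1$ we have $M_i\ge d\tau$, and so $\log_2M_{i+1}\le M_i^X$. Put $x_i=M_i^{2X}$. Then $x_1\le2^{2X^2}$ and $\log_2x_{i+1}\le2XM_i^X\le x_i$. It follows that $R_0\le x_{r+1}\le\exp_{r+1}(2X^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Here $N=n^2+n$. Each coordinate of a phase vector arising from Lemma~\ref{lem:jordan} is $1$ or a square root of $\lambda/\bar\lambda$ for a non-zero eigenvalue $\lambda$ of $A$. So Theorem~\ref{thm:baker} applies with $\sigma$ polynomial in $n$ and $\tau$. Let $M=\tau^{(2n)^{c_1}}$, with an absolute integer constant $c_1$ chosen so that $M\ge C(n,\sigma)$. Put $Q=Q(M)$ and $R=2^{MQ^4}$.

Suppose there is a run of length $n+R^\Delta$, and let $\omega$ be the phase vector of the resulting Jordan run. Let $V$ be spanned by the $k$ with $\omega^k=1$. Conditions (i) and (ii) of Proposition~\ref{prop:pump} follow from Theorem~\ref{thm:baker}, since $(1+2^{Q^2})^M\le R$. So the escape time is infinite. As $n+R^\Delta\le2^{(d\tau)^{(2n)^{O(1)}}}$, this proves the bound. The polynomial-space procedure is in Appendix~\ref{app:pspace}.
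\end{proof}

\begin{remark}
Corollary~\ref{cor:computable} extends to some non-linear loops. Let $x\mapsto f(p,x)$ be a polynomial update with rational coefficients and semialgebraic guard $K$. Suppose the $x_i$ can be given positive integer weights such that each $f_i$ has weighted degree in $x$ at most the weight of $x_i$. Let $v(x)$ list the monomials of weighted degree up to the largest weight. Then $v(f(p,x))=A(p)v(x)$ for a polynomial matrix $A(p)$, and the loop has the same escape time as $\{(p,A(p),v(x)):(p,x)\in K\}$. This covers all affine updates with symbolic coefficients, and updates such as $(x_1,x_2)\mapsto(p_1x_1+p_2x_2^2,\ p_3x_2+p_4)$.
\end{remark}

\section{Lower bounds}\label{sec:lower}

The resonances handled in Section~\ref{sec:proofs} really occur: a guard can force an eigenvalue to be a root of unity of enormous order. In this section we identify $\R^2$ with $\C$, and all matrices are block diagonal with rotation blocks. If $S$ is compact, the runs of length $T\ge1$ form a decreasing sequence of compact sets. So the escape time of a compact system is finite exactly when it has no infinite run.

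A \emph{dial} is a state variable $z\in\T$ that is multiplied at each step by a parameter $\mu\in\T$, its \emph{speed}. A \emph{clock} is a dial with a further parameter $\xi$ and the constraints
\[
  \Re\mu\ge0,\qquad\xi\Im\mu=1,\qquad\xi\ge25,\qquad\neg\,(\Re z>\Re\mu\ \wedge\ \Im z>0).
\]
A dial $y$ with speed $\lambda$ is \emph{synchronised} with this clock by the constraint
\[
  \Re z>\Re\mu\ \Longrightarrow\ \Re y\ge\tfrac12 .
\]
All these constraints are closed.

\begin{lemma}\label{lem:clock}
In an infinite run, each clock has speed $\mu=e^{2\pi\ii/\ell}$ for an integer $\ell$, called its period. Its state is always a power of $\mu$, and $0<\xi-\ell/2\pi<0.01$. The speed of a synchronised dial satisfies $\lambda^\ell=1$. Conversely, if $\ell\ge200$, $\mu=e^{2\pi\ii/\ell}$, $\xi=1/\Im\mu$ and $\lambda^\ell=1$, then the constraints hold forever from $z=y=1$.
\end{lemma}
\begin{proof}
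Write $\mu=e^{\ii\alpha}$ with $0<\alpha\le\arcsin(1/25)$, and let $e^{\ii\beta}$ be the initial state. The last clock constraint forbids the open arc from $1$ to $\mu$. For each large integer $k$, exactly one number $\beta+t\alpha$ lies in $[2\pi k,2\pi k+\alpha)$, and it must equal $2\pi k$. Using two consecutive values of $k$ shows that $2\pi$ and $\beta$ are integer multiples of $\alpha$. Also $0<1/\sin\alpha-1/\alpha\le\alpha^2/(6\sin\alpha)<0.01$.

The premise of the synchronisation constraint holds exactly when $z=1$, that is, every $\ell$ steps. If $\lambda^\ell\ne1$, the values of $y$ at these times have limiting average zero, contradicting $\Re y\ge1/2$. The converse is immediate.
\end{proof}

For clocks with periods $\ell,\ell',\ell''$, the estimate in Lemma~\ref{lem:clock} gives
\begin{equation}\label{eq:arith}
  \ell'=\ell+1\iff0.1\le\xi'-\xi\le0.2,\qquad\quad
  \ell''=\ell+\ell'\iff|\xi''-\xi-\xi'|\le0.05 .
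\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Part (a) is proved in Appendix~\ref{app:nexp}. There a synchronised dial stores a table of exponential size, and two clocks of coprime periods compare all pairs of its entries.

For (b), note that if $\ell'=\ell+1$, then $\ell''=\ell(\ell+1)$ is equivalent to $\mu=\mu'\mu''$. Together with~\eqref{eq:arith}, this lets us impose successor, addition and the map $q(\ell)=\ell(\ell+1)$ on periods. With auxiliary clocks we can impose multiplication, since $\ell''=\ell\ell'$ is equivalent to $q(\ell+\ell')=q(\ell)+q(\ell')+2\ell''$.

Take a polynomial equation over $\Z$, and write each unknown as a difference of two unknowns that are at least $200$. Rearrange it so that both sides have non-negative coefficients, and add one unknown to both sides. Each side can then be evaluated by successor, addition and multiplication, with all intermediate values at least $200$. Introduce a clock for each unknown and each intermediate value, impose the corresponding constraints, and equate the speeds of the two final clocks. By Lemma~\ref{lem:clock}, the system has an infinite run exactly when the equation is solvable. This is undecidable~\cite{Mat93}. Substituting $1/\Im\mu$ for each parameter $\xi$ makes the system bounded.
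\end{proof}

Finally, we explain the obstacle to removing the tower from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:roots}
For each $k$ there is $N_k$ with the following property. If $\ell\ge200$ and $\sigma\ne0$ is a sum of $k$ complex $\ell$-th roots of unity, then there is a compact parametric system of complexity at most $(N_k,2,O(\log\ell))$ whose escape time is finite and at least $2/|\sigma|-1$.
\end{proposition}
\begin{proof}
Take a clock, and confine $\xi$ to a closed rational interval that admits the period $\ell$ and no other. Synchronise $k$ dials with it. Confine the speed $\lambda_j$ of the $j$-th dial to a closed disc of radius $1/\ell$, with rational centre, that contains the $j$-th summand of $\sigma$. This disc contains no other $\ell$-th root of unity. Add a dial $w$ with speed $(3+4\ii)/5$ and the constraint $|w-1|^2\ge|\lambda_1+\dots+\lambda_k|^2$.

In an infinite run we would have $\sum_j\lambda_j=\sigma\ne0$, which is impossible because the orbit of $w$ is dense. So the escape time is finite. Now give the clock and the synchronised dials their intended speeds and initial state $1$. The arc $|w-1|<|\sigma|$ has normalised measure at most $|\sigma|/2$. Hence some initial value of $w$ avoids it for $T$ steps whenever $T<2/|\sigma|$.
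\end{proof}

A bound $2^{(d\tau)^{N^{O(1)}}}$ for compact families would thus give $|\sigma|\ge\exp(-(\log\ell)^{O_k(1)})$. To our knowledge, already for $k=5$ the best lower bounds valid for all $\ell$ are exponentially small in $\ell$; see~\cite{Mye86,Bar23}.

\appendix

\section{Proof of Lemma~\ref{lem:window}}\label{app:window}

Put $\Lambda=Y^{3D+5}$ and $\beta=Y^{-2}$. Note that $\Lambda^{2D+1}\le Y^{24D^2}$. The zero sequence is steady everywhere, so we discard it.

\emph{Clusters.} Sort the numbers $\log|\mu_j|$. There are $D-1$ gaps between neighbours, and the $D$ intervals $(\Lambda^{-2k-1},\Lambda^{-2k+1})$ with $1\le k\le D$ are disjoint. So for some $W=\Lambda^{2k}$, every gap is at most $1/(\Lambda W)$ or at least $\Lambda/W$. Cut the list of roots into clusters at the large gaps. For each cluster $\Gamma$, let $\rho_\Gamma$ be the modulus of one of its members. Since $|\arg\mu_j|\le1/(\Lambda W)$, every member of $\Gamma$ has the form $\rho_\Gamma e^\zeta$ with $|\zeta|\le D/(\Lambda W)$.

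Different clusters have no root in common. Hence each given sequence $u$ is a sum $\sum_\Gamma u_\Gamma$, where $u_\Gamma$ has the roots in $\Gamma$. We omit the summands that are zero.

\emph{Polynomial approximation.} Expand $v(t)=\rho_\Gamma^{-t}u_\Gamma(t)$ by~\eqref{eq:newton}, and let $0\le t\le W$. Each monomial in $h_{t-j}$ is within $2D/\Lambda$ of $1$. Also $|\binom tj-t^j/j!|\le j^2W^{j-1}/j!$. Define
\[
  f_\Gamma(X)=\sum_{j<|\Gamma|}\frac{W^jv_j(0)}{j!}X^j,
\]
and let $C_\Gamma>0$ be the largest norm of a coefficient of $f_\Gamma$. For $0\le t\le W$ we obtain
\begin{equation}\label{eq:approx}
  \norm{\rho_\Gamma^{-t}u_\Gamma(t)-f_\Gamma(t/W)}\le3D^3C_\Gamma/\Lambda,
  \qquad\norm{u_\Gamma(t)}\le2D\,C_\Gamma\rho_\Gamma^t .
\end{equation}
Moreover $\norm{f_\Gamma'}\le D^2C_\Gamma$ on $[0,1]$.

\emph{Critical points.} Taking the inner product of $f_\Gamma$ with a suitable unit vector gives a scalar polynomial $a\prod_i(X-x_i)$ that has a coefficient of modulus $C_\Gamma$. Thus $C_\Gamma\le|a|\prod_i(1+|x_i|)$. Call the real parts of the $x_i$ \emph{critical}. If $X\in[0,1]$ is at distance at least $\beta$ from them, then $1+|x_i|\le2+|X-x_i|\le3|X-x_i|/\beta$. Consequently
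\begin{equation}\label{eq:lower}
  \norm{f_\Gamma(X)}\ge(\beta/3)^DC_\Gamma\ge Y^{-3D}C_\Gamma .
\end{equation}
The affine functions $X\mapsto\log C_\Gamma+XW\log\rho_\Gamma$ have slopes that differ by at least $\Lambda$. Call the points at which two of them agree critical as well.

Each sequence has at most $2D^2$ critical points. The number of integers $t$ for which $t/W$ is within $\beta$ of a critical point of some sequence is therefore at most
\[
  2D^2Y(2\beta W+1)\le6D^2W/Y<W/2 .
\]
Choose an integer $t_0\in[0,W/2]$ that is not among them, and put $X_0=t_0/W$. Then $t_0+Y<W<Y^{24D^2}$.

\emph{Steadiness.} Fix a sequence $u$, and let $\Gamma$ maximise $C_\Gamma\rho_\Gamma^{t_0}$. Let $0\le t\le Y$. Since $Y/W\le\beta/2$, every other cluster $\Gamma'$ satisfies
\[
  \frac{C_{\Gamma'}\rho_{\Gamma'}^{t_0+t}}{C_\Gamma\rho_\Gamma^{t_0+t}}\le e^{-\beta\Lambda/2}\le\frac{2Y^2}\Lambda .
\]
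Write $U(t)=\rho_\Gamma^{-t_0-t}u(t_0+t)$. By~\eqref{eq:approx} and~\eqref{eq:lower},
\[
  \norm{U(t)-f_\Gamma(X_0)}\le C_\Gamma\Bigl(\frac{3D^3}\Lambda+\frac{D^2Y}W+\frac{4D^2Y^2}\Lambda\Bigr)
  \le\frac{C_\Gamma Y^3}\Lambda\le\frac{\norm{f_\Gamma(X_0)}}{Y^2}.
\]
It follows that $\norm{U(t)-U(0)}\le4Y^{-2}\norm{U(0)}\le\norm{U(0)}/Y$. So $u$ is $Y$-steady at $t_0$ with rate $\rho_\Gamma$.\qed

\section{The polynomial-space procedure of Theorem~\ref{thm:fixed}}\label{app:pspace}

Let $M$ and $Q$ be as in the proof of Theorem~\ref{thm:fixed}. Both have polynomially many digits. Since the input is dense, $D\le\binom{n+d}d^2$ is polynomially bounded. Let $c^*=(2^Q,2^{Q^2},\dots,2^{Q^{2n+2}})$, which is $Q$-sparse. The escape time is infinite if and only if $c^*$ has a $(V,m)$-witness for some $V$ of size at most $M$ and some $m\le n!M^n$. Necessity follows from Proposition~\ref{prop:pump}, applied as in that proof. Sufficiency follows from Lemmas~\ref{lem:all-or-none} and~\ref{lem:sound}.

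In polynomial space, enumerate $V$, $m$ and the numberings of the $D$ monomials $\mu_j$. For each choice, compute a basis of $V\cap\Z^n$, and determine which monomials of degree at most $d$ define the same character of $G_V$. Then write down the formula from the proof of Lemma~\ref{lem:all-or-none} at $c=c^*$, using this basis to define $G_V$. Replace the conjunction over $l<m$ by universal quantification over the binary digits of $l$.

Every quantity in this sentence is computed by an arithmetic circuit of polynomial size. Indeed, $c^*$, $J^m$, $J^l$ and the characters $z^k$ are obtained by repeated squaring, and the at most $D$ coefficients of each $u_{P,l}(t)$, for $t\le D$, by expanding polynomials of degree at most $d$ in $z$ and $\bar z$. Introduce a universal variable for each gate, with the gate equations as premises. The result is an $\exists\forall$-sentence of polynomial size and degree two. Such sentences can be decided in polynomial space~\cite{Ren92}.\qed

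\section{Proof of Theorem~\ref{thm:hard}(a)}\label{app:nexp}

A Boolean circuit $\mathcal C$ with $2s$ inputs describes a graph on $\{0,\dots,2^s-1\}$, in which $i_1$ and $i_2$ are adjacent if $\mathcal C(i_1,i_2)=1$. Deciding whether this graph is $3$-colourable is NEXP-complete~\cite{PY86}. We construct in polynomial time a compact system that has an infinite run exactly when the graph is $3$-colourable.

\emph{Clocks and tables.} Introduce parameters $h_0=8$ and $h_{j+1}=h_j^2$ for $j<s$. Put $h=h_s=8^{2^s}\ge64$. Take two clocks $(z_\nu,\mu_\nu,\xi_\nu)$, $\nu=1,2$, with
\[
  h^2\le\xi_1\le h^2+1,\qquad0.1\le\xi_2-\xi_1\le0.2,
\]
and synchronise a dial $y_\nu$ with the $\nu$-th clock. By Lemma~\ref{lem:clock} and~\eqref{eq:arith}, these constraints admit an infinite run. In any such run the periods satisfy $\ell_1\ge6h^2$ and $\ell_2=\ell_1+1$, and $y_\nu$ is a function of $z_\nu$. For a vertex $i$, let $f_\nu(i)$ be the value of $y_\nu$ when $z_\nu=\mu_\nu^{8^i}$. Note that $8^i\le h/8$.

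The guard can read the clocks. Let $\alpha=2\pi/\ell_\nu$ and $z_\nu=\mu_\nu^t$. The quantity $\xi_\nu\Im z_\nu=\sin(t\alpha)/\sin\alpha$ is increasing for $|t|<\ell_\nu/4$. For $0\le t\le h$ it lies between $t-t^3\alpha^2/6\ge t-0.01$ and $t$. Hence, if $z_\nu$ is a power of $\mu_\nu$,
\begin{equation}\label{eq:read}
  \Re z_\nu>0\ \text{ and }\ |\xi_\nu\Im z_\nu-8^i|<\tfrac12\quad\Longrightarrow\quad z_\nu=\mu_\nu^{8^i}.
\end{equation}

\emph{Colours.} Let $C_1,C_2,C_3\subseteq\T$ be the disjoint closed arcs $\Re y\ge3/4$, $\Im y\ge3/4$ and $\Re y\le-3/4$. Each contains all points within a tenth of a turn of its centre. Let $I_a$ be the complement of the union of the two arcs other than $C_a$. The sets $I_a$ are open and cover $\T$, and $C_a$ meets $I_b$ only if $a=b$.

\emph{Auxiliary dials.} Add polynomially many dials whose speeds are $\pi_j/\bar\pi_j$, for Gaussian primes $\pi_j$ over the first rational primes congruent to $1$ modulo $4$, one for each. These speeds are multiplicatively independent. By Kronecker's theorem, the joint state of these dials is dense in its torus along every arithmetic progression of times. Some of them represent bits, through the conditions $\Re w>0$ and $\Re w<0$. The others represent real numbers $v_{\nu,j}=h\Re w$, for $\nu=1,2$ and $1\le j\le s$. Put $v_{\nu,0}=1$.

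We remove from the system the set $O$ on which all of the following hold.
\begin{enumerate}
\item All bits are defined. They encode two vertices $i_1,i_2$ and the correct values of the gates of $\mathcal C$ on $(i_1,i_2)$.
\item For $\nu=1,2$ and $j<s$ we have $|v_{\nu,j+1}-h_j^{\,b}\,v_{\nu,j}|<h^{-2}$, where $b$ is the $j$-th binary digit of $i_\nu$.
\item For $\nu=1,2$ we have $\Re z_\nu>0$ and $|\xi_\nu\Im z_\nu-v_{\nu,s}|<1/4$.
\item Either $i_1=i_2$ and $(y_1,y_2)\in I_a\times I_b$ for some $a\ne b$, or $\mathcal C(i_1,i_2)=1$ and $(y_1,y_2)\in I_a\times I_a$ for some $a$.
\end{enumerate}
The set $O$ is defined by a positive Boolean combination of strict inequalities, of polynomial size and bounded degree. All variables are bounded, so the resulting system is compact.

\emph{From a run to a colouring.} Take an infinite run and two vertices $i_1,i_2$. The periods are coprime, so along some arithmetic progression of times we have $z_\nu=\mu_\nu^{8^{i_\nu}}$ for both $\nu$. Conditions 1--3 then hold for the correct bits and the exact products $v_{\nu,j+1}=h_j^{\,b}v_{\nu,j}$, which lie in $(0,h)$. They are open conditions on the auxiliary dials, so they hold at some time in the progression. Therefore condition 4 fails for $(y_1,y_2)=(f_1(i_1),f_2(i_2))$.

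Give each vertex $i$ a colour $a$ with $f_1(i)\in I_a$. The case $i_1=i_2=i$ shows that also $f_2(i)\in I_a$. The second alternative of condition 4 then shows that adjacent vertices have different colours.

\emph{From a colouring to a run.} Take a proper colouring. There is $\theta\in\R/\Z$ such that, for every vertex $i$, the point $e^{2\pi\ii\,8^i\theta}$ is within $1/16$ of a turn of the centre of the arc $C_a$ belonging to the colour $a$ of $i$. To find it, fix $8^i\theta$ for decreasing $i$, each time choosing the nearest of the eight preimages under multiplication by $8$. Rounding $\theta$ to a multiple $\theta_\nu$ of $1/\ell_\nu$ changes $8^i\theta$ by less than $h/\ell_\nu<1/100$. Give $y_\nu$ the speed $e^{2\pi\ii\theta_\nu}$, and start from $z_\nu=y_\nu=1$. Then $f_1(i)$ and $f_2(i)$ both lie in the arc $C_a$ of the colour of $i$.

Suppose that conditions 1--3 hold at some time. Condition 2 gives
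\[
  |v_{\nu,s}-8^{i_\nu}|\le s\,h^{-2}h_0\cdots h_{s-1}=s/(8h)<1/4 .
\]
By condition 3 and~\eqref{eq:read}, $y_\nu=f_\nu(i_\nu)$ for both $\nu$. Since the colouring is proper, condition 4 fails. So the orbit never enters $O$, and the run is infinite.\qed

\end{document}
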